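\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On the Charity of Exact EFX Allocations in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study allocations of indivisible goods that are envy-free up to any good (EFX) when some goods may be donated to charity. Whether exact EFX among $n$ agents can be achieved by donating $o(n)$ goods is a well-known open problem. We answer it affirmatively for monotone valuations in which any two agents have at most $q=o(n)$ relevant goods in common. A good may be relevant to any number of agents, and an agent may value any number of goods. We prove that every partial EFX allocation can be replaced, without hurting any agent, by an EFX allocation that donates $O(q^{1/3}n^{2/3})$ goods, and that no agent envies the donated set. For $q=1$, that is, for linear hypergraphs, the bound improves to $O(\sqrt n)$. The previous bounds were $n-2$ and $\lfloor n/2\rfloor-1$, respectively. If no agent may be hurt, our bounds are optimal up to constant factors for all $q\le n$, even for additive valuations.
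\end{abstract}

\section{Introduction}

We study the fair allocation of indivisible goods. Envy cannot always be avoided: if two agents want the same single good, one of them goes without it. A standard relaxation is envy-freeness up to any good (EFX) \cite{CKMPSW}, which tolerates envy only if it disappears when any one good is removed from the envied bundle. For monotone valuations, an EFX allocation of all the goods need not exist \cite{AMM}, and for additive valuations its existence is open. It is therefore natural to donate some goods to charity and to ask how few suffice.

Chaudhury et al.\ \cite{CKMS} proved that, for $n$ agents with monotone valuations, it suffices to donate $n-1$ goods, and that the donated set can be chosen so that nobody envies it. Mahara \cite{Mah} lowered the number to $n-2$. Sublinear bounds are known for \emph{approximate} EFX with additive valuations \cite{CGMMM}. Whether a sublinear number suffices for \emph{exact} EFX is one of the open problems in the survey \cite{Survey}.

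We consider this problem in the hypergraph model \cite{CFKS,KSS}, where agents are vertices and each good is an edge containing the agents to whom it is relevant. Every instance has this form. We measure an instance by its \emph{overlap} $q$, the largest number of goods that are relevant to the same two agents. Instances of overlap at most $q$ are the $(\infty,q)$-bounded instances of Kaviani et al.\ \cite{KSS}, who showed that $\lfloor n/2\rfloor-1$ donated goods suffice when $q=1$. To our knowledge, no sublinear bound was available for $q=1$, and nothing better than $n-2$ was available for any $q\ge2$.

\subsection{Main results}

We prove that exact EFX is achievable with $o(n)$ donated goods whenever $q=o(n)$. The guarantee holds in a stronger form. One may start from any partial EFX allocation, for instance one with high Nash welfare, and require that no agent end up worse off. Let $c(n,q)$ be the number of goods that must then be donated in the worst case. We determine $c(n,q)$ up to absolute constant factors. The bounds are listed in Table~\ref{tab:results}.

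\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Overlap & Upper Bound (Monotone) & Lower Bound (Additive)\\
\hline
$q\ge2$ & $\min\{n-1,\ 2.5\,q^{1/3}n^{2/3}\}$ & $\frac1{24}\min\{n,\ q^{1/3}n^{2/3}\}$\\
 & (Theorem~\ref{thm:upper}) & (Theorem~\ref{thm:lower})\\
\hline
$q=1$ & $3.2\sqrt n$ & $\lfloor\sqrt n\rfloor-1$\\
 & (Theorem~\ref{thm:linear}) & (Example~\ref{ex:linear})\\
\hline
\end{tabular}
\caption{Bounds on $c(n,q)$ for $n\ge4$}
\label{tab:results}
\end{table}

Both upper bounds follow from one structural fact (Theorem~\ref{thm:structure}). If an EFX allocation cannot be improved and leaves $t$ goods unallocated, then these goods are relevant to more than $t/e$ agents on average, where $e$ is Euler's number. Bounded overlap limits how many such goods there can be. For the lower bounds, we arrange the agents in a cycle of $t+1$ layers around $t$ unallocated goods, so that any improvement needs one of these goods in every layer. Low-degree polynomials over finite fields keep the overlap small.

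Three limitations should be stated. We do not settle the sublinear charity problem for additive valuations of unbounded overlap. Our lower bounds concern allocations that hurt no agent, so they do not exclude complete EFX allocations. Finally, the upper bounds are existence results, and we do not claim a polynomial-time algorithm.

\subsection{Related works}

Complete EFX allocations exist for identical monotone valuations and for two agents \cite{PR}, and for three additive agents \cite{CGM}. The latter paper also exhibits a partial EFX allocation that cannot be completed without hurting somebody. Our lower bounds quantify this phenomenon.

\paragraph{EFX in Graphs and Hypergraphs}
Christodoulou et al.\ \cite{CFKS} proved that complete EFX allocations exist in simple graphs, and Afshinmehr et al.\ \cite{AAMMS} did so for multigraphs with cancelable valuations. Lianeas et al.\ \cite{LSS} proved existence for monotone valuations in hypergraphs of girth at least four. The case $q=1$ is the case of girth at least three, where relaxations of EFX are known to be achievable \cite{KSS,KLSS}. Bounded overlap alone does not guarantee a complete EFX allocation, since the counterexample in \cite{AMM} has only eight goods.

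\paragraph{EFX with Charity}
Caragiannis et al.\ \cite{CGH} introduced charity in order to combine EFX with high Nash welfare. The exchanges that we use in Section~\ref{sec:structure} are those of Chaudhury et al.\ \cite{CKMS}. The closest work to ours is that of Chaudhury et al.\ \cite{CGMMM}, who bounded charity by finding \emph{rainbow cycles}. They use the slack in approximate EFX to limit the number of agents who can claim a given good. We have no slack, and use the hypergraph for this purpose instead.

The counting argument in Lemma~\ref{lem:count} is not ours. It is, as we recall it, the argument behind Sivashankar's linear bound on the rainbow cycle number \cite{Siv}, and a related lemma appears in \cite{DMS}. We need a version with images of different sizes and give a full proof. Our contributions are the resulting bounds for exact EFX and the matching constructions.

\section{Preliminaries}

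Write $[k]=\{1,\ldots,k\}$. There are agents $N=[n]$ and a finite set $M$ of goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{monotone}: $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. It is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(\{g\})$ for all $S$. We abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$ by $S+g$ and $S-g$.

An \emph{allocation} $\bA=(A_1,\ldots,A_n)$ consists of pairwise disjoint subsets of $M$. The set of unallocated, or donated, goods is $U(\bA)=M\setminus\bigcup_iA_i$. The allocation is \emph{EFX} if
\[
v_i(A_i)\ge v_i(A_j-g)\qquad\text{for all } i,j\in N \text{ and } g\in A_j.
\]
This is the strong version of EFX, in which $g$ may be worthless to $i$. An allocation $\bB$ \emph{dominates} $\bA$ if $v_i(B_i)\ge v_i(A_i)$ for every $i$. The empty allocation is EFX, and every allocation dominates it.

\paragraph{Hypergraph Instances}
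A good $g$ is \emph{relevant} to agent $i$ if $v_i(S+g)\ne v_i(S)$ for some $S$. Let $N_g$ be the set of agents to whom $g$ is relevant, and let $d_g=|N_g|$. The \emph{overlap} of the instance is
\[
\max_{i\ne j}\,|\{g\in M: i,j\in N_g\}|.
\]
Instances of overlap at most one are called \emph{linear}. A good may be given to an agent outside $N_g$.

Formally, $c(n,q)$ is the least integer $c$ with the following property. In every instance with $n$ monotone agents and overlap at most $q$, every EFX allocation is dominated by an EFX allocation $\bB$ with $|U(\bB)|\le c$.

\subsection{Rainbow Cycles}

Let $X$ be a nonempty finite set and let $\varphi_1,\ldots,\varphi_t:X\to X$ be maps. A \emph{rainbow cycle} consists of distinct elements $s_1,\ldots,s_\ell\in X$ and distinct indices $j_1,\ldots,j_\ell\in[t]$, with $\ell\ge1$, such that $\varphi_{j_a}(s_a)=s_{a+1}$ for every $a\in[\ell]$. Here $s_{\ell+1}=s_1$. In particular, a fixed point of one map is a rainbow cycle.

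\begin{lemma}\label{lem:count}
If there is no rainbow cycle, then $t\le|X|-1$, every image $\varphi_j(X)$ has at least two elements, and
\[
t!\le\prod_{j=1}^t|\varphi_j(X)|.
\]
\end{lemma}

\begin{proof}
A constant map has a fixed point, so every image has at least two elements.

Fix $s_0\in X$. For a permutation $\pi$ of $[t]$, define a walk by $s_a=\varphi_{\pi(a)}(s_{a-1})$ for $a=1,\ldots,t$. If this walk repeated an element, a shortest segment with equal endpoints would be a rainbow cycle. Hence $s_0,\ldots,s_t$ are distinct, and $t\le|X|-1$.

Let $x_j$ be the element that the walk reaches when it applies $\varphi_j$, that is, $x_{\pi(a)}=s_a$. The tuple $(x_1,\ldots,x_t)$ has distinct entries and lies in $\varphi_1(X)\times\cdots\times\varphi_t(X)$. It suffices to show that different permutations give different tuples.

Suppose that $\pi\ne\sigma$ give the same tuple. There are indices $j,k$ such that $j$ precedes $k$ in $\pi$ and $k$ precedes $j$ in $\sigma$. The walk of $\pi$ contains a segment from $x_j$ to $x_k$, and the walk of $\sigma$ contains a segment from $x_k$ to $x_j$. Together they form a nonempty closed walk on $\{x_1,\ldots,x_t\}$ in which every step entering $x_h$ applies $\varphi_h$. This closed walk contains a cycle through distinct elements. Distinct elements are entered by maps with distinct indices, so the cycle is rainbow, a contradiction.
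\end{proof}

\section{Structure of the Unallocated Goods}\label{sec:structure}

In this section, we show that many goods can remain unallocated only if they are relevant to many agents. No bound on the overlap is needed.

\begin{theorem}\label{thm:structure}
For monotone valuations, every EFX allocation $\bA$ is dominated by an EFX allocation $\bB$ such that $U=U(\bB)$ and $t=|U|$ satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item $v_i(B_i)\ge v_i(U)$ for every agent $i$.
\item $t\le n-1$, and $d_g\ge2$ for every $g\in U$.
\item If $t\ge1$, then $\sum_{g\in U}d_g>t^2/e$.
\end{enumerate}
\end{theorem}

The set of EFX allocations that dominate $\bA$ is finite and contains $\bA$. Choose $\bB$ in this set to maximize $\sum_iv_i(B_i)$ and, subject to that, the number of allocated goods. We keep $\bB$ fixed for the rest of the section.

Agent $i$ \emph{envies} a set $S$ if $v_i(S)>v_i(B_i)$, and $S$ is \emph{envied} if some agent envies it. A set is \emph{safe} if none of its proper subsets is envied. By EFX and monotonicity, every bundle $B_j$ is safe. Every inclusion-minimal envied set is also safe.

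\begin{observation}\label{obs:safe}
Let $\bB'$ be an allocation that dominates $\bB$ and whose bundles are safe. Then no agent is strictly better off in $\bB'$, and $\bB'$ allocates no more goods than $\bB$.
\end{observation}

\begin{proof}
For all $i,j$ and $g\in B'_j$, we have $v_i(B'_j-g)\le v_i(B_i)\le v_i(B'_i)$. Thus $\bB'$ is EFX and dominates $\bA$. The claim follows from the choice of $\bB$.
\end{proof}

The \emph{envy graph} has an arc from $i$ to $j$ if $i$ envies $B_j$. This graph is acyclic. Otherwise, every agent on a cycle could take the bundle of her successor, contradicting Observation~\ref{obs:safe}. Let $X\ne\emptyset$ be the set of its \emph{sources}, the agents whose bundles are not envied.

\begin{lemma}\label{lem:claim}
For every source $s$ and every $g\in U$, there are a safe set $W(s,g)\subseteq B_s+g$ and an agent $a(s,g)\in N_g$ who envies it.
\end{lemma}

\begin{proof}
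If $B_s+g$ were not envied, it would be safe by monotonicity. Giving it to $s$ would allocate one more good, contradicting Observation~\ref{obs:safe}. Hence $B_s+g$ contains an inclusion-minimal envied set $W$. Let $a$ be an agent who envies $W$. Since $B_s$ is not envied, we have $g\in W$. By minimality,
\[
v_a(W-g)\le v_a(B_a)<v_a(W),
\]
so $g$ is relevant to $a$.
\end{proof}

For every agent who is not a source, choose one agent who envies her bundle as her parent. Since the envy graph is acyclic, this partitions $N$ into trees rooted at the sources. Let $\rho(i)$ be the root of the tree containing $i$. On the tree path from $\rho(i)$ to $i$, each agent envies the bundle of the next. For $g\in U$, define
\[
\varphi_g:X\to X,\qquad \varphi_g(s)=\rho\bigl(a(s,g)\bigr).
\]
By Lemma~\ref{lem:claim}, $\varphi_g(X)\subseteq\rho(N_g)$, and therefore
\begin{equation}\label{eq:image}
|\varphi_g(X)|\le d_g.
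\end{equation}

\begin{lemma}\label{lem:norainbow}
The maps $(\varphi_g)_{g\in U}$ have no rainbow cycle.
\end{lemma}

\begin{proof}
Suppose that distinct sources $s_1,\ldots,s_\ell$ and distinct goods $g_1,\ldots,g_\ell\in U$ satisfy $\varphi_{g_j}(s_j)=s_{j+1}$, where $s_{\ell+1}=s_1$. Let $Q_j$ be the tree path from $s_{j+1}$ to $a(s_j,g_j)$, which may consist of a single agent. These paths lie in different trees and are thus disjoint.

On each $Q_j$, let every agent except the last take the bundle of the next agent, and let the last agent take $W(s_j,g_j)$. Agents outside the paths keep their bundles. The old bundles of $s_1,\ldots,s_\ell$ are neither kept nor passed along a path. The sets $W(s_j,g_j)\subseteq B_{s_j}+g_j$ are pairwise disjoint, because the sources are distinct and so are the goods. The result is therefore an allocation. Its bundles are safe, every agent on a path is strictly better off, and the other agents are unaffected. This contradicts Observation~\ref{obs:safe}.
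\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $U$ were envied, we could give an inclusion-minimal envied subset of $U$ to an agent who envies it, in place of her bundle. This contradicts Observation~\ref{obs:safe} and proves (a).

By Lemma~\ref{lem:norainbow}, we may apply Lemma~\ref{lem:count} to the maps $\varphi_g$. Together with \eqref{eq:image}, it gives (b) and $t!\le\prod_{g\in U}d_g$. For $t\ge1$, the inequality of arithmetic and geometric means yields
\[
\frac1t\sum_{g\in U}d_g\ge(t!)^{1/t}>\frac te,
\]
which is (c).
\end{proof}

\section{Charity Bounds for General Overlap}

We now determine the order of $c(n,q)$ for $q\ge2$.

\subsection{Upper Bound}

\begin{theorem}\label{thm:upper}
For monotone valuations with overlap at most $q$, where $q\ge1$, every EFX allocation is dominated by an EFX allocation that donates at most
\[
\min\{n-1,\ 2.5\,q^{1/3}n^{2/3}\}
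\]
goods. Moreover, no agent envies the donated set.
\end{theorem}

\begin{proof}
Take $\bB$ from Theorem~\ref{thm:structure}. Only the second term in the minimum remains to be proved, and we may assume $t\ge1$. Count the triples $(g,i,j)$ in which $g\in U$ and $i,j$ are distinct agents of $N_g$. Each ordered pair of agents occurs at most $q$ times, so
\[
\sum_{g\in U}d_g(d_g-1)\le q\,n(n-1).
\]
Since $d_g\ge2$, we have $d_g^2\le2d_g(d_g-1)$. The Cauchy--Schwarz inequality and Theorem~\ref{thm:structure}(c) now give
\[
\frac{t^3}{e^2}<\frac1t\Bigl(\sum_{g\in U}d_g\Bigr)^2\le\sum_{g\in U}d_g^2\le2qn^2.
\]
The bound follows from $2e^2<2.5^3$.
\end{proof}

Starting from the empty allocation, we obtain exact EFX with $o(n)$ donated goods whenever $q=o(n)$.

\subsection{Lower Bound}

Call a list $\mathcal P_0,\ldots,\mathcal P_t$ of $t+1$ partitions of a set $T$ of size $t\ge1$ a \emph{$q$-system} if any two blocks taken from different positions of the list have at most $q$ common elements. Its \emph{size} is $\sum_{\ell=0}^t(|\mathcal P_\ell|+1)$. We first turn a $q$-system into an instance, and then construct small $q$-systems.

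\begin{example}\label{ex:layers}
Take a $q$-system of size at most $n$, where $q\ge1$. There are $t+1$ layers, indexed modulo $t+1$. Layer $\ell$ contains a \emph{leader} $k_\ell$ and one \emph{follower} for each block of $\mathcal P_\ell$. Let $T_w$ denote the block of follower $w$. To reach exactly $n$ agents, add followers $w$ with $T_w=\emptyset$ to layer $0$.

The goods are the elements of $T$, two goods $f_\ell,h_\ell$ for each layer, and one good $p_w$ for each follower. Valuations are additive, with the following nonzero values.
\begin{itemize}
\item Leader $k_\ell$ values each of $f_\ell$ and $h_\ell$ at $1$. She values $p_w$ at $3$ for every follower $w$ in layer $\ell$.
\item Follower $w$ in layer $\ell$ values $p_w$ at $2t+1$, the good $f_{\ell-1}$ at $2t$, and each good of $T_w$ at $2$.
\end{itemize}
The allocation $\bA$ gives $\{f_\ell,h_\ell\}$ to each leader $k_\ell$ and $\{p_w\}$ to each follower $w$.
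\end{example}

\begin{lemma}\label{lem:layers}
The instance in Example~\ref{ex:layers} has overlap at most $q$, and $\bA$ is EFX. Every EFX allocation that dominates $\bA$ leaves all of $T$ unallocated.
\end{lemma}

\begin{proof}
Two leaders share no relevant good. Leader $k_\ell$ shares only $p_w$ with a follower $w$ of layer $\ell$, only $f_\ell$ with a follower of layer $\ell+1$, and nothing with other followers. These two layers differ because $t\ge1$. Two followers of layer $\ell$ share only $f_{\ell-1}$. Followers $w,w'$ of different layers share only $T_w\cap T_{w'}$. Thus the overlap is at most $q$.

In $\bA$, only leaders hold more than one good. A leader's bundle is worth $0$ to the other leaders and at most $2t$ to a follower. Hence $\bA$ is EFX.

Let $\bB$ be an EFX allocation that dominates $\bA$. Call follower $w$ \emph{displaced} if $p_w\notin B_w$. Suppose that $w$ is displaced and lies in layer $\ell$. She needs value at least $2t+1$, whereas each of $T_w$ and $\{f_{\ell-1}\}$ is worth at most $2t$ to her. She therefore holds both $f_{\ell-1}$ and a good of $T$. Leader $k_{\ell-1}$ needs value at least $2$ and does not hold $f_{\ell-1}$, so she holds $p_{w'}$ for some follower $w'$ of layer $\ell-1$. Then $w'$ is displaced as well. Repeating this argument gives a displaced follower in each of the $t+1$ layers. Each of them holds a good of $T$, which is impossible because $|T|=t$.

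Thus every follower $w$ holds $p_w$. It follows that every leader $k_\ell$ holds $f_\ell$ and $h_\ell$ and has value exactly $2$. If a follower $w$ held a further good, her leader would value $B_w$ at $3$ or more after its removal, violating EFX. So $B_w=\{p_w\}$ for every follower.

Finally, suppose that leader $k_\ell$ holds some $g\in T$. Let $w$ be the follower of layer $\ell+1$ with $g\in T_w$. Then
\[
v_w(B_{k_\ell}-h_\ell)\ge2t+2>2t+1=v_w(B_w),
\]
again violating EFX. Hence no good of $T$ is allocated.
\end{proof}

\begin{lemma}\label{lem:systems}
For every integer $q\ge2$ and every prime $p$, there is a $q$-system of size at most $qp^3$ on a set of $t\ge qp^2/6$ elements.
\end{lemma}

\begin{proof}
\emph{Case 1: $q=2$.} Let $T$ be $\F_p^2$ with one point removed, so that $t=p^2-1\ge p^2/3$. For each of the $p^2=t+1$ pairs $(\alpha,\beta)\in\F_p^2$, partition the points $(x,y)\in T$ according to the value of $y-\alpha x^2-\beta x$. Consider two blocks from different pairs. The first coordinates of their common points are roots of a nonzero polynomial of degree at most two, and in a block $x$ determines $y$. The blocks thus share at most two points. Each partition has at most $p$ blocks, so the size is at most $p^2(p+1)\le2p^3$.

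\emph{Case 2: $q\ge3$.} Choose the integer $D\ge1$ with $3p^{D-1}\le q<3p^D$, and put $b=\lfloor q/(3p^{D-1})\rfloor$. Then
\[
1\le b\le p-1\qquad\text{and}\qquad q/6\le bp^{D-1}\le q/3.
\]
Let $T=\F_p^D\times\F_p\times[b]$. Its cardinality $t=bp^{D+1}$ satisfies $qp^2/6\le t\le qp^2/3$.

There are $p^{3D}$ formal polynomials
\[
P(x)=\sum_{i=1}^D(\alpha_ix_i^3+\beta_ix_i^2+\gamma_ix_i)
\]
over $\F_p$. Since $t<p^{D+2}\le p^{3D}$, we can choose $t+1$ of them. For each chosen $P$, partition the elements $(x,y,j)\in T$ into $p$ blocks according to the value of $y-P(x)$.

Consider blocks belonging to two different polynomials $P$ and $P'$. Their common elements satisfy $P(x)-P'(x)=\delta$ for a constant $\delta$. Some variable $x_i$ occurs in $P-P'$. When the other variables are fixed, the equation becomes a nonzero polynomial equation in $x_i$ of degree at most three. It therefore has at most $3p^{D-1}$ solutions $x$ in total. In a block, $x$ determines $y$, so the two blocks share at most $3bp^{D-1}\le q$ elements. The size of the system is
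\[
(t+1)(p+1)\le2t\cdot\tfrac32p\le qp^3.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
For all $n\ge4$ and $q\ge2$, we have $c(n,q)\ge\frac1{24}\min\{n,\ q^{1/3}n^{2/3}\}$, even when valuations are additive.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:layers}, a $q$-system of size at most $n$ on $t$ elements shows that $c(n,q)\ge t$.

Suppose that $q\le n/8$, and put $z=(n/q)^{1/3}\ge2$. By Bertrand's postulate, there is a prime $p$ with $z/2<p\le z$. Lemma~\ref{lem:systems} gives a $q$-system of size at most $qp^3\le n$ with
\[
t\ge\frac{qp^2}6\ge\frac{qz^2}{24}=\frac{q^{1/3}n^{2/3}}{24}.
\]

Suppose instead that $q>n/8$. Put $t=\lceil n/8\rceil\le q$, and let every partition consist of the single block $T$. This is a $q$-system of size $2(t+1)$, which is at most $n$ because $n\ge4$.
\end{proof}

\section{Improved Bounds for Linear Hypergraphs}

When $q=1$, the exponent drops from $2/3$ to $1/2$. The reason is that two goods now have at most one agent in common.

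\paragraph{Lower bound.} The layered instance applies with partitions into singletons.

\begin{example}\label{ex:linear}
Let $n\ge4$ and $t=\lfloor\sqrt n\rfloor-1$. Take $t+1$ copies of the partition of $T$ into singletons. They form a $1$-system of size $(t+1)^2\le n$. By Lemma~\ref{lem:layers}, $c(n,1)\ge\lfloor\sqrt n\rfloor-1$, even for additive valuations.
\end{example}

\paragraph{Upper bound.} We count pairs of goods instead of pairs of agents.

\begin{theorem}\label{thm:linear}
For linear instances with monotone valuations, every EFX allocation is dominated by an EFX allocation that donates fewer than $3.2\sqrt n$ goods. Moreover, no agent envies the donated set.
\end{theorem}

\begin{proof}
Take $\bB$ from Theorem~\ref{thm:structure} and assume $t\ge1$. Let $m_i$ be the number of goods in $U$ that are relevant to agent $i$, and put
\[
I=\sum_{i\in N}m_i=\sum_{g\in U}d_g>t^2/e.
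\]
Two distinct goods are both relevant to at most one agent, since otherwise two agents would share two goods. Hence $\sum_im_i(m_i-1)\le t(t-1)$. By the Cauchy--Schwarz inequality,
\[
\frac{I^2}n\le\sum_{i\in N}m_i^2\le I+t^2<(1+e)I.
\]
Thus $t^2<eI<e(1+e)n<3.2^2\,n$.
\end{proof}

Since no agent is hurt, efficiency guarantees of the starting allocation carry over. The \emph{Nash welfare} of $\bA$ is $\bigl(\prod_iv_i(A_i)\bigr)^{1/n}$. Caragiannis et al.\ \cite{CGH} proved that every additive instance has a partial EFX allocation with at least half of the maximum Nash welfare. This holds for the strong version of EFX: add $\varepsilon>0$ to every value and let $\varepsilon$ tend to $0$ along a sequence on which the allocation is constant. Applying Theorems~\ref{thm:upper} and~\ref{thm:linear} to this allocation gives the following.

\begin{corollary}
Every additive instance of overlap at most $q$, where $q\ge1$, has an EFX allocation with at least half of the maximum Nash welfare that donates at most $2.5\,q^{1/3}n^{2/3}$ goods. If $q=1$, it donates fewer than $3.2\sqrt n$ goods. In both cases, no agent envies the donated set.
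\end{corollary}

\section{Conclusion}

We have shown that exact EFX is achievable with sublinear charity whenever any two agents share $o(n)$ goods. We have also determined, up to constant factors, how much charity is needed to extend a given EFX allocation without hurting anyone.

Three problems remain. The first is whether every linear instance has a complete EFX allocation. By Example~\ref{ex:linear}, such a result cannot be obtained by Pareto improvements from an arbitrary EFX allocation. The second is whether sublinear charity suffices for additive valuations of unbounded overlap, where Theorem~\ref{thm:lower} presents the same obstacle. The third is whether our bounds can be attained in polynomial time.

\begin{thebibliography}{99}

\bibitem{AAMMS} M.~Afshinmehr, A.~Ashuri, P.~Mahmoudkhan, K.~Mehlhorn, and A.~M.~Shahrezaei. EFX allocations exist on multi-graphs. arXiv:2606.18665, 2026.

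\bibitem{AMM} H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach. EFX need not exist. arXiv:2604.18216, 2026.

\bibitem{Survey} G.~Amanatidis, H.~Aziz, G.~Birmpas, A.~Filos-Ratsikas, B.~Li, H.~Moulin, A.~A.~Voudouris, and X.~Wu. Fair division of indivisible goods: Recent progress and open questions. \emph{Artificial Intelligence}, 322:103965, 2023.

\bibitem{CGH} I.~Caragiannis, N.~Gravin, and X.~Huang. Envy-freeness up to any item with high Nash welfare: The virtue of donating items. In \emph{EC}, 2019.

\bibitem{CKMPSW} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D.~Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem{CGM} B.~R.~Chaudhury, J.~Garg, and K.~Mehlhorn. EFX exists for three agents. \emph{Journal of the ACM}, 71(1), 2024.

\bibitem{CGMMM} B.~R.~Chaudhury, J.~Garg, K.~Mehlhorn, R.~Mehta, and P.~Misra. Improving EFX guarantees through rainbow cycle number. In \emph{EC}, 2021.

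\bibitem{CKMS} B.~R.~Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 50(4):1336--1358, 2021.

\bibitem{CFKS} G.~Christodoulou, A.~Fiat, E.~Koutsoupias, and A.~Sgouritsa. Fair allocation in graphs. In \emph{EC}, 2023.

\bibitem{DMS} M.~Dupr\'e la Tour, S.~Mackenzie, and M.~Suzuki. Logarithmic subsidies suffice for envy-freeness with monotone valuations. arXiv:2612.40813.

\bibitem{KLSS} I.~Kakatelis, T.~Lianeas, A.~Sgouritsa, and M.~M.~Sotiriou. Almost EFX in hypergraphs. arXiv:2606.26948, 2026.

\bibitem{KSS} A.~Kaviani, M.~Seddighin, and A.~M.~Shahrezaei. Almost envy-free allocation of indivisible goods: A tale of two valuations. arXiv:2407.05139, 2024.

\bibitem{LSS} T.~Lianeas, A.~Sgouritsa, and M.~M.~Sotiriou. EFX allocation in (multi)hypergraphs. arXiv:2608.03171, 2026.

\bibitem{Mah} R.~Mahara. Extension of additive valuations to general valuations on the existence of EFX. \emph{Mathematics of Operations Research}, 49(2), 2024.

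\bibitem{PR} B.~Plaut and T.~Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020.

\bibitem{Siv} V.~Sivashankar. A linear bound on the rainbow cycle number and approximate EFX. Preprint, 2026. (Cited from memory.)

\end{thebibliography}

\end{document}
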